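# A short proof of the Wolf–Fernau criteria for regular sets of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolf and Fernau gave three criteria under which one can decide whether a regular set of edge lists contains a positive instance of a graph problem. We prove their theorem in about a page, using only elementary facts about finite automata. The proof also shows that three of their five graph operations can be removed from the hypotheses.

## 1. The known theorem

We use the setting of Wolf and Fernau [WF], writing $\triangleleft$ for their end marker (a dollar sign). Let $\Sigma=\{\triangleright,\triangleleft,\#,\mathtt 1,\mathtt a\}$. For integers $k,i,j\ge 0$, put

$$[k]=\triangleright\,\mathtt 1^k\,\triangleleft,\qquad \langle i,j\rangle=\triangleright\,\mathtt a^i\,\#\,\triangleright\,\mathtt a^j\,\triangleleft .$$

A *code word* is a word

$$w=[k]\,\langle i_1,j_1\rangle\cdots\langle i_m,j_m\rangle,\qquad m\ge 0.$$

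We call $k$ its *threshold*, the factors $\langle i_r,j_r\rangle$ its *pairs*, and the numbers $i_r,j_r$ its *names*. Pairs are counted with repetition unless stated otherwise. Names are counted without repetition.

The word $w$ encodes a simple graph $G(w)$. Its vertices are the names of $w$, and it has an edge $\{i,j\}$ whenever $\langle i,j\rangle$ is a pair of $w$ with $i\ne j$.

Let $P(G,k)$ be a decidable predicate that is invariant under graph isomorphism. A code word $w$ with threshold $k$ is *positive* if $P(G(w),k)$ holds. The problem $\mathrm{int}_{\mathrm{Reg}}(P)$ asks whether a given nondeterministic finite automaton accepts a positive code word.

Write $|G|=|V(G)|+|E(G)|$. The parameter $k$ is *nice* if it is of one of the following kinds, each condition being required for all graphs $G$.

- **Lower bound:** $P(G,0)$ holds, and $P(G,k+1)$ implies $P(G,k)$.
- **Upper bound:** $P(G,k)$ holds for $k\ge |G|$, and $P(G,k)$ implies $P(G,k+1)$.
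- **Non-participating:** $P(G,k)$ does not depend on $k$.

The predicate has the *leaf property* if, for some nondecreasing function $f$, $P(G,k)$ holds whenever $G$ has at least $f(k)$ pairwise nonadjacent vertices of degree one.

A graph operation *preserves* $P$ if $P(G,k)$ implies $P(G',k)$ whenever the operation turns $G$ into $G'$. Besides vertex deletion and edge deletion, [WF] uses three operations.

- *Merge* identifies two vertices, discarding loops and duplicate edges.
- *Add-leaf* joins a new vertex to one old vertex.
- *Separate* deletes an edge and adds a leaf at one of its ends.

**Theorem 1** (Wolf and Fernau [WF, Theorem 21]). *The problem $\mathrm{int}_{\mathrm{Reg}}(P)$ is decidable in each of the following cases.*

- *(a) The parameter is nice, and merges preserve $P$.*
- *(b) The parameter is a lower bound, $P$ has the leaf property, and separate and add-leaf operations preserve $P$.*
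- *(c) The parameter is nice, and separate, add-leaf, edge-deletion and vertex-deletion operations preserve $P$.*

**Previous proofs and related work.** The only earlier proof of Theorem 1 that I know is the original one. It introduces representative functions, two derived automata and three procedures for choosing representatives. It then proves a finite-core lemma, using a lemma on set systems, and three further lemmas that translate changes of words into graph operations.

Diekert, Fernau and Wolf [DFW] later described all families of graphs specified by regular languages, for a related encoding without a threshold. Their theory gives many further decidability results. It uses syntactic monoids, Parikh images, semilinear sets and marked graphs.

## 2. What is new

We give a direct proof, needing none of this machinery, of the following stronger statement.

**Theorem 2.** *Let $P$ be a decidable, isomorphism-invariant predicate such that*

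$$P(G,k)\ \text{ implies }\ P(G,j)\quad\text{whenever } |G|\le j\le k. \tag{N}$$

*Then $\mathrm{int}_{\mathrm{Reg}}(P)$ is decidable in each of the following cases.*

- *(A) Merges preserve $P$.*
- *(B) $P$ has the leaf property.*
- *(C) Vertex deletions preserve $P$.*

Each kind of nice parameter satisfies (N) by definition. Thus (A), (B) and (C) imply parts (a), (b) and (c) of Theorem 1.

The hypotheses on separation, leaf addition and edge deletion are gone, and case (B) allows any nice parameter. Moreover, the algorithm of [WF] for case (b) evaluates $f$, although the leaf property does not require $f$ to be computable. Our algorithm never evaluates $f$.

**Credit for ideas.** Merging interchangeable names, creating leaves with fresh names, and cutting loops that contribute no new edge all appear in [WF]. The equivalence $\sim$ below corresponds to the "reduced form" of [DFW], and case (C) is close in spirit to their use of retracts. I claim no priority for parameter-free consequences of their theory. Case (B) first recognises automata for which the answer must be yes, and otherwise performs a finite search. Vyalyi and Rubtsov [VR] use that pattern in their universality results for this encoding.

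## 3. Proof of Theorem 2

The code words form a regular language. By intersecting with it and determinising, we may assume that the input is a complete deterministic automaton whose language $L$ consists of code words. Let $n$ be its number of states, and put $t=n!$.

Call a number *large* if it is at least $t$. Call $i$ and $j$ *equivalent*, written $i\sim j$, if they are equal, or if both are large and $i\equiv j\pmod t$. There are $2t$ equivalence classes, and the class of a large number is infinite.

Starting in any state and reading one letter repeatedly, the automaton enters a cycle within $n\le t$ steps. The length of that cycle is at most $n$, so it divides $t$. Hence, for every letter $c$ and all $i\sim j$, the words $c^i$ and $c^j$ act identically on the states. This gives the following rule.

> **Exchange rule.** If one occurrence of a name, or the threshold, of a word in $L$ is replaced by an equivalent number, the word stays in $L$.

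**Lemma.** *Given the automaton and $s\ge1$, one can decide whether $L$ contains a positive word with at most $s$ names.*

*Proof.* Suppose such a word exists. Let $w$ be a shortest one, with threshold $k$ and $m$ pairs. We prove three bounds, each by showing that otherwise there is a shorter such word.

1. *The threshold satisfies $k<s^2+2t$.* Otherwise $k-t\sim k$ and $k-t\ge s^2\ge|G(w)|$. Replace $k$ by $k-t$. The word stays in $L$ by the exchange rule and stays positive by (N).

2. *Every name is less than $(s+1)t$.* Suppose $i\ge(s+1)t$ is a name. The $s+1$ numbers $i,i-t,\dots,i-st$ are equivalent, and one of them, say $j<i$, is not a name of $w$. Replace every occurrence of the name $i$ by $j$. The word stays in $L$, and its graph is unchanged up to isomorphism.

3. *The number of pairs satisfies $m<n(s^2+1)$.* Consider the $m+1$ prefixes of $w$ that are code words. Label each by the state it leads to and the number of distinct pairs it contains. There are at most $n(s^2+1)$ labels. If the bound fails, two different prefixes $x$ and $xy$ have the same label. Write $w=xyz$. Then $xz\in L$. Every pair of $y$ already occurs in $x$, so $G(xz)=G(w)$.

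Only finitely many code words satisfy these bounds. List those with at most $s$ names, and test each for membership in $L$ and for positivity. ∎

We now reduce each case to the lemma.

### Case (A): merges

Let $w\in L$ be positive. Replace every name by the least number equivalent to it. The new word lies in $L$, has the same threshold, and has at most $2t$ names. Up to isomorphism, its graph is obtained from $G(w)$ by merging equivalent vertices, so the new word is positive. It therefore suffices to apply the lemma with $s=2t$.

### Case (B): the leaf property

Call a pair *large* if it contains a large name. First decide whether some word of $L$ has at least $n$ large pairs. This is a nonemptiness test for the regular language

$$L\cap(\Sigma^*\mathtt a^t\,\Sigma^*\triangleleft)^n\,\Sigma^*.$$

If there is no such word, every word of $L$ has at most $t+2n$ names. Apply the lemma with $s=t+2n$.

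If there is such a word $w$, answer yes. To justify this, let $k$ be the threshold of $w$. Consider the prefix $[k]$ and the prefixes ending with each of the first $n$ large pairs. Two of these $n+1$ prefixes lead to the same state. Thus $w=xyz$, where $y$ is a sequence of pairs ending in a large pair, and $xy^{f(k)}z\in L$.

In the last pair of each copy of $y$, replace one occurrence of a large name by an equivalent number. Since these classes are infinite, we can choose the $f(k)$ new names distinct from one another and from all names of $w$. The resulting word lies in $L$. Each new name occurs exactly once, and it is paired with an old name. The new names are therefore $f(k)$ pairwise nonadjacent vertices of degree one, so the word is positive.

### Case (C): vertex deletion

Let $w\in L$ be positive. Say that $\langle i,j\rangle$ and $\langle i',j'\rangle$ have the same *type* if $i\sim i'$ and $j\sim j'$. There are $4t^2$ types. For each type occurring in $w$, choose one pair of $w$ of that type as its representative. Let $S$ be the set of names in the representatives, so $|S|\le 8t^2$.

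Replace each pair that has a name outside $S$ by the representative of its type. By the exchange rule, the new word $w'$ lies in $L$. The pairs occurring in $w'$ are exactly the pairs of $w$ with both names in $S$. These include the representatives, so every element of $S$ is a name of $w'$.

Hence $G(w')$ is the subgraph of $G(w)$ induced by $S$. The threshold is unchanged, so $w'$ is positive. It therefore suffices to apply the lemma with $s=8t^2$.

This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## 4. Remarks

The proof also handles two problems that the appendix of [WF] identifies as beyond its criteria.

**$\ell$-Path Cover** asks whether deleting at most $k$ vertices can destroy all paths on $\ell$ vertices. Wolf and Fernau note that their approach works only for $\ell=2$. For every fixed $\ell\ge2$, the parameter is an upper bound and vertex deletion preserves the property. So case (C) applies.

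**Large Vertex Degree** asks whether $G$ has a vertex of degree at least $k$. Decidability of its $\mathrm{int}_{\mathrm{Reg}}$ problem is left open in [WF]. The property survives lowering $k$, so (N) holds. For the same reason, the exchange rule lets us lower the threshold of any positive word in $L$ to some $k<2t$.

Now repeat the construction of case (C), adding to $S$ a vertex of degree at least $k$ and $k$ of its neighbours. The pairs joining that vertex to these neighbours are kept, so the new word is positive. It has at most $8t^2+2t$ names, and the lemma decides the problem.

Like Theorem 1, these are statements about decidability only. The bounds were chosen for brevity, and no improvement in running time is claimed.
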